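\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fs}{\mathfrak s}
\newcommand{\e}{\mathbf e}
\newcommand{\sm}{\sqrt\mu}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
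\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Heating by a stationary force]{Unbounded heating of a Boltzmann gas by a stationary force: the $t^{2/3}$ law in a periodic box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann equation on the three-dimensional torus with a time-independent external force, for cutoff kernels of homogeneity $0\le\ga\le1$. Aoki, Golse and Kosuge showed that a nonzero divergence-free force admits no steady state. They observed numerically that the gas heats up indefinitely, and left the evolution problem open.

We prove that the energy of every renormalized solution, averaged over unit time intervals, tends to infinity whenever the force is not a gradient. For shear forces the same holds for the temperature. For divergence-free forces of zero mean we then construct unique global solutions near a Maxwellian, provided the force is weak or, if $\ga>0$, the gas is initially hot. They converge after rescaling to a Maxwellian, and their temperature grows like $t^{2/3}$. For $\ga>0$ we determine the constant in this law. When $0<\ga<1$ it is explicit and independent of the collision kernel.
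\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An incompressible viscous fluid in a periodic box, stirred by a stationary force of zero mean, always has a steady state: viscosity removes the energy that the force supplies. In a gas this energy is converted into heat, and a periodic box has no wall through which heat could leave. The kinetic description of this situation is
\begin{equation}\label{main}
\pa_tF+v\cdot\na_xF+\la E(x)\cdot\na_vF=Q(F,F),\qquad x\in\T^3=\R^3/\mathbb Z^3,\quad v\in\R^3 .
\end{equation}
Here $E\in C^\infty(\T^3;\R^3)$ is the shape of the force and $\la>0$ its amplitude. The collision operator is $Q(f,h)=Q^+(f,h)-\nu[f]h$, where
\[
Q^+(f,h)(v)=\int_{\R^3\times\mathbb S^2}B\,f(v_*')h(v')\,dv_*d\sigma,\qquad \nu[f](v)=\int_{\R^3\times\mathbb S^2}B\,f(v_*)\,dv_*d\sigma,
\]
and $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$. Throughout the paper,
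\begin{equation}\label{kernel}
B=|v-v_*|^\ga\, b(\cos\vartheta),\quad \cos\vartheta=\frac{v-v_*}{|v-v_*|}\cdot\sigma,\quad 0\le\ga\le1,\quad b\text{ even, positive and bounded}.
\end{equation}
Hard spheres correspond to $\ga=1$ and constant $b$. Evenness is no restriction, and it makes $Q^+$ symmetric.

\subsection{Heating problem}
We normalize the mass to one and define the mean velocity and the temperature by
\[
V(t)=\iint vF\,dv\,dx,\qquad T(t)=\frac13\iint|v-V(t)|^2F\,dv\,dx .
\]
Regular solutions satisfy the balance laws
\begin{equation}\label{balance}
V'=\la\iint EF\,dv\,dx,\qquad T'=\frac{2\la}3\iint E\cdot(v-V)F\,dv\,dx .
\end{equation}

Aoki, Golse and Kosuge \cite{AGK} proved that, for hard spheres, \eqref{main} has no nonzero steady solution if $E$ is nonzero and divergence-free. Their simulations suggest the reason: the temperature increases indefinitely. They close their paper by posing the corresponding problem for the evolution equation, with the Kolmogorov force
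\begin{equation}\label{kolm}
E(x)=(0,\sin2\pi x_1,0)
\end{equation}
as the model case. The right-hand side of the equation for $T$ has no sign, so heating cannot be read off from \eqref{balance}. We answer three questions.

\smallskip
{\bf I. Does the gas heat up without bound?}

{\bf II. How fast does the temperature grow?}

{\bf III. What is the asymptotic shape of the distribution?}

\subsection{Brief review of previous results}
We mention the work closest to ours.

\noindent$\bullet$ For a potential force there is a Maxwell--Boltzmann equilibrium, which is stable on the torus; see Kim \cite{Kim}. Small non-potential forces in the whole space were treated by Duan, Ukai, Yang and Zhao \cite{DUYZ}. Recently Duan and Ni \cite{DN} obtained stable time-periodic and stationary solutions in $\R^3$, where heat can escape to infinity. On the torus, Briant, Debussche and Vovelle \cite{BDV} allow general forces, but their solutions live on a finite time interval unless the force decays in time. Renormalized solutions exist globally \cite{DiL,ASR}. We know of no earlier description of the long-time behavior on the torus under a stationary force with nonzero curl.

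\noindent$\bullet$ Heating has been proved for homoenergetic shear flows. The asymptotics for hard potentials were predicted by James, Nota and Vel\'azquez \cite{JNV} and justified by Kepka \cite{Kep}. For Maxwell molecules see Duan and Liu \cite{DL} and Duan, Liu and Shen \cite{DLS}. In these problems the heating is already present in a spatially homogeneous equation. In \eqref{main} it is produced entirely by the dependence on $x$.

\noindent$\bullet$ He, H\"ofer, Ji and Winter \cite{HHJW} proved electron runaway for the Landau--Coulomb equation in a strong constant electric field. They center and rescale the velocity by the moments $V(t),T(t)$ of the unknown solution. They then split the perturbation into a polynomially weighted part and a Gaussian part, in the manner of Caflisch \cite{Caf} and of \cite{DL}. This strategy is our starting point.

\subsection{Main results}
The first theorem answers Question I without any smallness assumption. Renormalized solutions are recalled in Definition \ref{renorm}.

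\begin{thm}\label{thmA}
Assume \eqref{kernel}, let $\la>0$, and let $F$ be any renormalized solution of \eqref{main}.
\begin{enumerate}
\item[(i)] If $E$ is not the gradient of a function on $\T^3$, then $\int_t^{t+1}(|V|^2+3T)\,dt'\to\infty$ as $t\to\infty$.
\item[(ii)] If $E=f(x)\e$, where $\e$ is a unit vector, $f$ is not constant and $\e\cdot\na f=0$, then $\int_t^{t+1}T\,dt'\to\infty$.
\end{enumerate}
If $F$ satisfies both identities in \eqref{balance}, the same limits hold without the time integrals.
\end{thm}

The hypothesis of (i) is optimal, because gradient forces have steady states. It holds for every nonzero divergence-free field. Part (ii) covers \eqref{kolm}.

For Questions II and III we assume
\begin{equation}\label{force}
E=\sum_{\xi\in2\pi\mathbb Z^3\setminus\{0\}}\hat E_\xi\,e^{i\xi\cdot x}\not\equiv0,\qquad \dv E=0 .
\end{equation}
Let $\mu(w)=(2\pi)^{-3/2}e^{-|w|^2/2}$, and let $\cL u=\mu^{-1/2}\big(Q(\mu,\sm u)+Q(\sm u,\mu)\big)$ be the linearized operator. The deviation of $F$ from the Maxwellian with the same moments is
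\begin{equation}\label{profile}
g(t,x,w)=T(t)^{3/2}F\big(t,x,V(t)+\sqrt{T(t)}\,w\big)-\mu(w).
\end{equation}
We write $L^2_k$ and $H^3_k$ for the Lebesgue and Sobolev spaces on $\T^3\times\R^3$ with velocity weight $\lr\cdot^k$.

\begin{thm}\label{thmB}
Assume \eqref{kernel} and \eqref{force}. There is $k_0=k_0(B)$ such that, for all $k\ge k_0$ and $\varrho\ge1$, there are constants $\ep_1,\ep_2,c,C>0$, depending only on $B,E,k,\varrho$, for which the following holds. Let $F_0\ge0$ have mass one and satisfy
\begin{equation}\label{small}
T_0\ge1,\qquad |V_0|\le\varrho\sqrt{T_0},\qquad \la T_0^{-\ga}\le\ep_1,\qquad \delta:=\|g(0)\|_{H^3_k}\le\ep_2 .
\end{equation}
Then \eqref{main} has a unique global solution
\begin{equation}\label{class}
F\in C([0,\infty);H^3_k)\cap L^2_{\rm loc}([0,\infty);H^3_{k+\ga/2}).
\end{equation}
It is non-negative, and for all $t\ge0$
\begin{gather}
c\,(T_0^{3/2}+\la^2t)\le T(t)^{3/2}\le C\,(T_0^{3/2}+\la^2t),\label{twosided}\\
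\sum_{|\alpha|\le3}\|\pa_x^\alpha g(t)\|_{L^2_k}\le C\big(\delta e^{-ct}+\la T(t)^{-\frac{1+\ga}2}\big).\label{decay}
\end{gather}
If $\ga>0$, then
\begin{equation}\label{law}
\lim_{t\to\infty}\frac{T(t)}{t^{2/3}}=(\la^2\Theta_*)^{2/3},\qquad \lim_{t\to\infty}\frac{V(t)}{\sqrt{T(t)}}=0,
\end{equation}
with the following constant $\Theta_*>0$.
\begin{enumerate}
\item[(i)] If $0<\ga<1$, then
\begin{equation}\label{universal}
\Theta_*=\sqrt{\frac\pi2}\,\sum_{\xi\ne0}\frac{|\hat E_\xi|^2}{|\xi|}.
\end{equation}
\item[(ii)] If $\ga=1$, then $\Theta_*=\iint E\cdot w\sm\,\varphi_*\,dw\,dx$, where $\varphi_*$ is the solution with zero $x$-average of
$w\cdot\na_x\varphi_*-\cL\varphi_*=E\cdot w\sm$. Moreover $V$ is bounded, and as $t\to\infty$
\[
T(t)^{3/2}=\la^2\Theta_*t+O(t^{1/3}),\qquad \|T(t)g(t)-\la\sm\,\varphi_*\|_{L^2_k}=O(t^{-1/3}).
\]
\end{enumerate}
If $\ga=0$, then $\limsup_{t\to\infty}|T^{3/2}/(\la^2t)-\Theta_*|\le C\la$, with $\Theta_*$ as in \eqref{universal}.
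\end{thm}

\begin{rmk}
Condition \eqref{small} allows a weak force acting on $F_0=\mu$. If $\ga>0$, it also allows a force of any amplitude acting on a sufficiently hot gas. For \eqref{kolm} and every kernel with $0<\ga<1$ the law reads
\[
T(t)\sim\Big(\frac{\la^2t}{4\sqrt{2\pi}}\Big)^{2/3}.
\]
The rate is proved only under \eqref{small}. For general renormalized solutions, Theorem \ref{thmA} gives no rate.
\end{rmk}

\subsection{Strategy of the paper}
The proofs have four ingredients.
\smallskip

\noindent\underline{\it Step 1. The moving frame.} In the variables \eqref{profile} the force has strength $\ep=\la/T$ and the collisions have strength $\ka=T^{(\ga-1)/2}$. For $\ga<1$ the gas therefore becomes collisionless as it heats up, and all estimates must be uniform as $\ka\to0$. We attach a factor $\ka$ to each velocity derivative. The small parameter of the problem is then $\ep/\ka^2=\la T^{-\ga}$.
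\smallskip

\noindent\underline{\it Step 2. The coupled system.} The force and the dilation lose powers of $w$ in Gaussian spaces. As in \cite{HHJW,DL}, we write $g=g_1+\sm g_2$ and put these losses into the equation for $g_1$. We put the whole nonlinearity there too. The source $\ep E\cdot w\mu$ goes to $g_2$, so that $g_1$ is of second order.
\smallskip

\noindent\underline{\it Step 3. The heating rate.} In \cite{HHJW} the leading term of $T'$ is an integral of the Maxwellian itself. Here that integral vanishes, and the growth has to be extracted from $g$. We compare $g_2$ with the solution of a stationary linear problem. For small $\ka$ this solution concentrates near the resonant velocities, and the error in the comparison is too large to determine $T'$ directly. We therefore test the equation with an adjoint solution, in the spirit of the perturbed test function method \cite{Ev}. This identifies $T'$ up to a total derivative. As $\ka\to0$ the resonant particles absorb energy at a rate that does not depend on the kernel, as in Landau damping. This gives \eqref{universal}.
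\smallskip

\noindent\underline{\it Step 4. Large data.} If the energy does not diverge, the total entropy production is finite. A compactness argument modeled on Desvillettes \cite{Des} then yields a local Maxwellian solving the collisionless equation, and this severely restricts $E$.

\subsection{Organization of the paper}
Sections \ref{sec:ref} and \ref{sec:not} contain the change of variables and the notation. Section \ref{sec:op} treats the collision operator and the stationary problem, and Section \ref{sec:loc} the local theory. The a priori estimates occupy Sections \ref{sec:coupled} and \ref{sec:growth}. Both theorems are proved in Section \ref{sec:proof}. The compactness argument is given in the appendix.

\section{Reformulation around a standard Maxwellian}\label{sec:ref}

In Sections \ref{sec:ref}--\ref{sec:growth} we assume \eqref{force}, except in Definition \ref{renorm}. Put
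\begin{equation}\label{param}
\ep=\frac\la T,\qquad \ka=T^{\frac{\ga-1}2},\qquad \om=\frac V{\sqrt T},\qquad \zeta=\frac\ep\ka=\la T^{-\frac{1+\ga}2},\qquad \eta=\frac\ep{\ka^2}=\la T^{-\ga}.
\end{equation}
Their initial values carry the index $0$. We use two new times $\tau$ and $\fs$, both vanishing at $t=0$:
\[
d\tau=\sqrt T\,dt,\qquad d\fs=\ka\,d\tau=T^{\ga/2}dt .
\]
Finally, let $Lh=Q(\mu,h)+Q(h,\mu)$ and
\[
m=\iint Eg\,dw\,dx,\qquad n=\iint E\cdot w\,g\,dw\,dx,\qquad U=E(x)-m-\frac n3w .
\]

\begin{prop}
Let $F\ge0$ be a solution of mass one with the regularity \eqref{class} on some time interval, with $k\ge7$. Then
\begin{gather}
\pa_\tau g+(w+\om)\cdot\na_xg+\ep\dv_w(Ug)=\ka Lg+\ka Q(g,g)+\ep\Big(E\cdot w-m\cdot w-\frac n3(|w|^2-3)\Big)\mu,\label{eqg}\\
\frac{d\log T}{d\tau}=\frac23\ep n,\qquad \frac{dV}{d\tau}=\frac{\la m}{\sqrt T},\qquad \frac{d\om}{d\tau}=\ep\Big(m-\frac n3\om\Big),\label{ode}\\
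\iint(1,w,|w|^2)\,g\,dw\,dx=0.\label{constraint}
\end{gather}
\end{prop}

\begin{proof}
The definitions of $V$ and $T$ give \eqref{constraint}. Since $E$ has zero mean, \eqref{balance} reads $V'=\la m$ and $T'=\frac23\la\sqrt T\,n$, which is \eqref{ode}. The operator $Q$ commutes with translations, and $B$ is homogeneous of degree $\ga$. Hence $G=\mu+g$ satisfies
\[
\pa_\tau G+(w+\om)\cdot\na_xG+\frac{\la E-V'}T\cdot\na_wG-\frac{T'}{2T^{3/2}}\dv_w(wG)=\ka Q(G,G).
\]
The last two terms on the left add up to $\ep\dv_w(UG)$. Since $-\dv_w(U\mu)=(n+U\cdot w)\mu$, we obtain \eqref{eqg}.
\end{proof}

\section{Notation and function spaces}\label{sec:not}

\subsection{Notation}
Unless stated otherwise, the constants $c,C>0$ and those implicit in $\lesssim$ and $O(\cdot)$ depend only on $B,E,k,\varrho$. We write $\lr w=(1+|w|^2)^{1/2}$ and $k_\pm=k\pm\ga/2$. The $x$-average of $u$ is $u_{\rm av}$. The symbol $(\cdot,\cdot)$ denotes the unweighted complex $L^2$ product, on $\R^3$ or on $\T^3\times\R^3$ according to the context. The orthogonal projection of $L^2(\R^3)$ onto the span of $(1,w,|w|^2)\sm$ is $\mathbf P$, and $u^\perp=u-\mathbf Pu$.

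\subsection{Function spaces}
Let $|h|_l=\|\lr w^lh\|_{L^2(\R^3)}$ and $\|h\|_l=\|\lr w^lh\|_{L^2(\T^3\times\R^3)}$. For $0<\ka\le2$ define
\[
\pa^\alpha_\beta=(\theta\ka)^{|\beta|}\pa_x^\alpha\pa_w^\beta,\qquad \|h\|_{X_l}^2=\sum_{|\alpha|+|\beta|\le3}\|\pa^\alpha_\beta h\|_l^2,\qquad X=X_k,\quad Y=X_{k_+},\quad Y'=X_{k_-}.
\]
The number $\theta\in(0,\frac12]$ will be fixed small, depending only on $B,E,k$. The constants in Section \ref{sec:op} do not depend on $\theta$ or $\ka$.

For large data we use the operator $\cT=\pa_t+v\cdot\na_x+\la E\cdot\na_v$, the entropy $\mathcal H(F)=\iint F\log F$, and its production
\[
\mathcal D(F)=\frac14\int B\,(F'F_*'-FF_*)\log\frac{F'F'_*}{FF_*}\,d\sigma\,dv_*\,dv\,dx .
\]

\begin{defi}\label{renorm}
A renormalized solution is a function $0\le F\in C([0,\infty);L^1)$ of mass one, with $\iint F(|v|^2+|\log F|)$ locally bounded in time, such that:
\begin{enumerate}
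\item $\cT\Gamma(F)=\Gamma'(F)Q(F,F)$ in distributions whenever $\Gamma'\in C_c((0,\infty))$;
\item the first identity in \eqref{balance} holds;
\item $\mathcal H(F(t))+\int_0^t\mathcal D(F)\,dt'\le\mathcal H(F(0))$ for all $t\geq0$.
\end{enumerate}
\end{defi}

The solutions given by the DiPerna--Lions theory \cite{DiL,ASR} have these properties. No energy balance is required.

\section{Boltzmann operator and auxiliary tools}\label{sec:op}

The collision frequency $\nu=\nu[\mu]$ satisfies $\nu_0\lr w^\ga\le\nu\le C\lr w^\ga$ for some $\nu_0>0$, and its derivatives of positive order are bounded. We write
\[
L=-\nu+\mathcal K,\quad \mathcal Kh=2Q^+(\mu,h)-\nu[h]\mu,\qquad\quad \cL=-\nu+K .
\]

\subsection{Polynomial weights}
The next lemma combines a convolution inequality of Gustafsson's type \cite{Gus} with the gain of a factor $1/k$ familiar from \cite{GMM}.

\begin{lem}\label{poly}
There is $k_0=k_0(B)\ge7$ such that for $k\ge k_0$
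\begin{gather}
|Q^+(f,h)|_{k_-}+|\nu[f]h|_{k_-}\lesssim|f|_3|h|_{k_+}+|f|_{k_+}|h|_3,\label{bil}\\
2|Q^+(\mu,h)|_{k_-}+|\nu[h]\mu|_{k_-}\le\frac{\nu_0}4|h|_{k_+}+C|h|_3 .\label{gain}
\end{gather}
Moreover, there is $0\le\chi\in C_c^\infty(\R^3)$, depending on $B$ and $k$, such that for real $h$
\begin{equation}\label{diss}
\big((L-\chi)h,\lr w^{2k}h\big)\le-\frac{\nu_0}2|h|_{k_+}^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $y=\cos(\vartheta/2)$, so that $|w'-w_*|=y|w-w_*|$. For fixed $w_*$ and $a\ge0$,
\[
\iint a(y)\phi(w)^2d\sigma dw=8\pi|\phi|_0^2\int_0^1a(y)\,y\,dy,\qquad \iint a(y)\phi(w')^2d\sigma dw=8\pi|\phi|_0^2\int_0^1a(y)\,y^{-2}dy .
\]
The second identity is the change of variables $w\mapsto w'$ of \cite{ADVW}. The Cauchy--Schwarz inequality with the weights $y^{\mp3/2}$ then gives, for $f,h,\phi\ge0$ and $l\ge0$,
\begin{equation}\label{young}
\iiint y^lf(w_*)h(w)\phi(w')\,d\sigma\,dw\,dw_*\le\frac{8\pi}{l+1/2}\|f\|_{L^1}|h|_0|\phi|_0 .
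\end{equation}
For $l=0$ we may exchange the roles of $f$ and $h$, since $w'$ is symmetric in $w,w_*$.

We have $\lr{w'}\le y\lr w+2\lr{w_*}$ and $|w-w_*|\le2\lr w\lr{w_*}$. Since $(p+q)^l\le2p^l+C_lq^l$ for $p,q\geq0$,
\[
B\lr{w'}^{k_-}\le C_B\,y^{k_-}\lr w^{k_+}\lr{w_*}^\ga+C\lr{w_*}^{k_+}\lr w^\ga,
\]
with $C_B$ independent of $k$. Insert this into $\int Q^+(f,h)\lr w^{k_-}\phi=\iiint Bf(w_*)h(w)\lr{w'}^{k_-}\phi(w')$. By \eqref{young} and the bound $\|\lr w^\ga f\|_{L^1}\le4|f|_3$,
\[
|Q^+(f,h)|_{k_-}\le\frac{32\pi C_B}k|f|_3|h|_{k_+}+C|f|_{k_+}|h|_3 .
\]
Together with $|\nu[f]|\lesssim\lr w^\ga|f|_3$, this proves \eqref{bil}, and \eqref{gain} for large $k$. It follows that
\[
(Lh,\lr w^{2k}h)\le-\tfrac58\nu_0|h|^2_{k_+}+C|h|_3^2 .
\]
For \eqref{diss}, choose $\chi$ such that $C\lr w^6\le(\nu_0/8+\chi)\lr w^{2k}$.
\end{proof}

The operator $Q$ obeys the Leibniz rule in $x$ and in $w$. In each term of $\pa^\alpha_\beta Q(f,h)$ one factor carries at most one derivative, and we estimate that factor by $H^2(\T^3)\subset L^\infty(\T^3)$. Thus \eqref{bil} gives
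\begin{equation}\label{bilX}
\|Q(f,h)\|_{Y'}\lesssim\|f\|_X\|h\|_Y+\|f\|_Y\|h\|_X .
\end{equation}

\subsection{The linearized operator}
We use the following classical results of Grad; see \cite{Grad}, \cite[Chapter 3]{Gla} and \cite[Lemma 3]{Guo}. The operator $K$ is compact and self-adjoint on $L^2(\R^3)$. The operator $\cL$ commutes with orthogonal changes of $w$, and
\begin{equation}\label{gap}
\cL\mathbf P=0,\qquad -(\cL u,u)\ge c|u^\perp|_0^2 .
\end{equation}
For $q>0$, the operator
\[
K_qu=\iint B\big((\mu_*\mu_*')^q\,u'+(\mu\mu_*)^q\,u_*\big)\,dw_*d\sigma
\]
has a symmetric kernel satisfying $\int K_q(w,p)\lr p^l\,dp\le C_{q,l}\lr w^{l-1}$ for all $l\in\R$. (The usual statement has $q=\frac12$, and the general case follows by dilation.)

By Schur's test with $l=0,1$, we have $|K_qu|_1\le C_q|u|_0$. Now
\[
Ku=\iint B\big(2(\mu_*\mu'_*)^{1/2}u'-(\mu\mu_*)^{1/2}u_*\big)\,dw_*d\sigma .
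\]
By translation invariance, an iterated commutator $K^{(\beta)}$ of $K$ with velocity derivatives is obtained by differentiating the Gaussian factors. Hence $|K^{(\beta)}u|\lesssim K_{1/4}|u|$ pointwise, and
\begin{equation}\label{Kbound}
|Ku|_1+|K^{(\beta)}u|_1\lesssim|u|_0,\qquad |\beta|\le3 .
\end{equation}

\begin{lem}\label{comm}
Let $|m|+|n|\lesssim1$, $|\alpha|+|\beta|\le3$ and $l\in\{0,k\}$. Then
\begin{gather*}
\|[\pa^\alpha_\beta,\mathcal K]h\|_{k_-}+\|[\pa^\alpha_\beta,L-\chi]h\|_{k_-}\lesssim\theta\|h\|_Y,\qquad \|[\pa^\alpha_\beta,\cL]h\|_0\lesssim\theta\|h\|_{X_0},\\
\|[\pa^\alpha_\beta,w\cdot\na_x]h\|_l\lesssim\theta\ka\|h\|_{X_l},\qquad \|[\pa^\alpha_\beta,\ep U\cdot\na_w]h\|_l\lesssim\frac{\eta}{\theta}\,\ka\|h\|_{X_l}.
\end{gather*}
\end{lem}

\begin{proof}
In the first four commutators at least one velocity derivative falls on a coefficient, which leaves a spare factor $\theta\ka$. The bounds then follow from \eqref{bil} and \eqref{Kbound}. In the last one, an $x$-derivative falling on $E$ is replaced by a velocity derivative of $h$. This costs $\ep/(\theta\ka)=\ka\eta/\theta$. The dilation contributes only $[\pa_w^\beta,w\cdot\na_w]=|\beta|\pa_w^\beta$.
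\end{proof}

The macroscopic part will be controlled by Kawashima's compensating function \cite{Kaw}.

\begin{lem}\label{kaw}
For each unit vector $\e$ there is a self-adjoint operator $J_\e$ on $L^2(\R^3)$, bounded uniformly in $\e$ and with range in $\{p\sm:p\text{ a polynomial of degree at most }3\}$, such that
\[
\re(i(\e\cdot w)u,J_\e u)\ge c|\mathbf Pu|_0^2-C|u^\perp|_0^2 .
\]
\end{lem}

\begin{proof}
By rotation we may take $\e=(1,0,0)$. Write $\mathbf Pu=\big(a_0+\sum_{j=1}^3a_jw_j+a_4(|w|^2-3)\big)\sm$. The functionals
\[
A_j(u)=\big(u,(w_1w_j-\tfrac13\delta_{1j}|w|^2)\sm\big)\quad(j=1,2,3),\qquad A_4(u)=\big(u,w_1(|w|^2-5)\sm\big)
\]
depend only on $u^\perp$. Gaussian integration gives $A_j(w_1\mathbf Pu)=c_ja_j$ with $(c_1,\dots,c_4)=(\frac43,1,1,10)$. It also gives $a_1(w_1\mathbf Pu)=a_0+2a_4$ and $a_0(w_1u)=a_1$. Define $J_\e$ by
\[
(J_\e u,u)=\im\Big(\sum_{j=1}^4A_j(u)\bar a_j+\frac12a_1\bar a_0\Big).
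\]
Differentiating this form in the direction $iw_1u$, we find
\[
2\re(iw_1u,J_\e u)\ge\sum_{j=1}^4c_j|a_j|^2+\frac12\big(|a_0|^2-2|a_0||a_4|-|a_1|^2\big)-C|u|_0|u^\perp|_0 .
\]
Young's inequality finishes the proof.
\end{proof}

\subsection{The stationary problem}
For $\xi\in2\pi\mathbb Z^3\setminus\{0\}$, $0<\ka\le2$ and $\om\in\R^3$, set
\[
\Lambda_\xi=i\xi\cdot(w+\om)-\ka\cL=R^{-1}-\ka K,\qquad R=\frac1{i\xi\cdot(w+\om)+\ka\nu(w)}.
\]
The domain of $\Lambda_\xi$ is $RL^2(\R^3)$, and its adjoint is $\Lambda_{-\xi}$.

\begin{lem}\label{resolvent}
The operator $\Lambda_\xi$ is invertible, and $|\Lambda_\xi^{-1}f|_0\lesssim\ka^{-1}|f|_0$. If $f$ is one of the functions $\sm$, $w_j\sm$, then $u=\Lambda_\xi^{-1}f$ satisfies, uniformly in $\om$,
\[
|u|_1\lesssim\ka^{-1/2},\qquad |\na_wu|_1+|\na_\om u|_0+|\pa_\ka u|_0\lesssim|\xi|\,\ka^{-3/2}.
\]
\end{lem}

\begin{proof}
Let $\Lambda_\xi u=f$ with any $f\in L^2$. Testing with $u$ and using \eqref{gap} gives $\ka|u^\perp|_0^2\lesssim|f|_0|u|_0$. Next test with $|\xi|^{-1}J_{\xi/|\xi|}u$ and take real parts. The scalar $i\xi\cdot\om$ drops out, and Lemma \ref{kaw} gives
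\[
|\mathbf Pu|_0^2\lesssim|u^\perp|_0^2+\ka|u^\perp|_0|u|_0+|f|_0|u|_0 .
\]
Hence $|u|_0\lesssim\ka^{-1}|f|_0$. Since $\Lambda_\xi=(I-\ka KR)R^{-1}$ and $KR$ is compact, the Fredholm alternative gives invertibility.

We have both
\[
u=Rf+\ka\Lambda_\xi^{-1}KRf\qquad\text{and}\qquad u=Rf+\ka RKu .
\]
The first identity shows $|u|_0\lesssim|Rf|_0$. The second, with $|\ka R|\le1/\nu_0$ and \eqref{Kbound}, then shows
\begin{equation}\label{res1}
|\Lambda_\xi^{-1}f|_1\lesssim|Rf|_1\lesssim\ka^{-1}|f|_1 .
\end{equation}
For the special functions $f$, integrate first over the planes orthogonal to $\xi$. This gives
\[
|Rf|_1^2\lesssim\int_\R\frac{dy}{|\xi|^2y^2+\ka^2\nu_0^2}\lesssim\ka^{-1},
\]
which proves the bound on $|u|_1$. Finally, by difference quotients,
\[
\Lambda_\xi\pa_{w_j}u=\pa_{w_j}f-i\xi_ju+\ka[\pa_{w_j},\cL]u,\qquad \Lambda_\xi\pa_{\om_j}u=-i\xi_ju,\qquad \Lambda_\xi\pa_\ka u=\cL u .
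\]
The first right-hand side is $O(|\xi|\ka^{-1/2})$ in $|\cdot|_1$, and the other two are of this size in $|\cdot|_0$. Apply \eqref{res1} to the first equation and the $L^2$ bound to the others.
\end{proof}

Let $S=E\cdot w\sm$. We define the linear response to the force, and the work done on it, by
\[
\varphi=\varphi_{\ka,\om}=\sum_{\xi\neq0}e^{i\xi\cdot x}\Lambda_\xi^{-1}(\hat E_\xi\cdot w\sm),\qquad \Theta(\ka,\om)=(\varphi,S).
\]
The function $\varphi$ is real, $\varphi_{\rm av}=0$, and $(w+\om)\cdot\na_x\varphi-\ka\cL\varphi=S$. Since $E$ is smooth, Lemma \ref{resolvent} yields
\begin{equation}\label{phibound}
\|\varphi\|_1+\|\na_x\varphi\|_1\lesssim\ka^{-1/2},\qquad \|\na_w\varphi\|_1+\|\na_\om\varphi\|_0+\|\pa_\ka\varphi\|_0\lesssim\ka^{-3/2}.
\end{equation}

\begin{lem}\label{Theta}
We have $\int\varphi\sm\,dw=0$ for all $x$. The function $\Theta$ extends to a continuous and strictly positive function on $[0,2]\times\R^3$, with
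\begin{equation}\label{Theta0}
\Theta(0,\om)=\sqrt{\frac\pi2}\sum_{\xi\ne0}\frac{|\hat E_\xi|^2}{|\xi|}\exp\Big(-\frac{(\xi\cdot\om)^2}{2|\xi|^2}\Big).
\end{equation}
Moreover $\Theta(1,\om)=\Theta(1,0)+O(|\om|^2)$.
\end{lem}

\begin{proof}
\textit{Step 1: Symmetry.} Since $\xi\cdot\om$ is a scalar, $\Lambda_\xi$ commutes with all orthogonal maps fixing $\xi$. Since $\hat E_\xi\cdot\xi=0$, the function $\hat E_\xi\cdot w\sm$ is odd under the half-turn about $\xi$. The same is then true of $\hat\varphi_\xi$, which proves the first claim.

Choose a unit vector $\e'\perp\xi$ and put $f=\e'\cdot w\sm$ and $u=\Lambda_\xi^{-1}f$. Reflections and rotations fixing $\xi$ show that
\[
\Theta=\sum_{\xi\neq0}|\hat E_\xi|^2\,\Theta_\xi,\qquad \Theta_\xi:=\re(u,f)=-\ka(\cL u,u).
\]
By Lemma \ref{resolvent}, $0\le\Theta_\xi\lesssim\ka|u|_1^2\lesssim1$. It is therefore enough to prove continuity and positivity for each $\xi$.

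\textit{Step 2: The case $\ka>0$.} Continuity follows from Lemma \ref{resolvent}. If $\Theta_\xi=0$, then \eqref{gap} gives $u=\mathbf Pu=p\sm$ with a polynomial $p$, and $i\xi\cdot(w+\om)\,p=\e'\cdot w$. This is impossible, because $\e'\cdot w$ does not vanish identically on the plane $\xi\cdot(w+\om)=0$.

Complex conjugation combined with $w\mapsto-w$ shows that $\Theta_\xi$ is even in $\om$. At $\ka=1$ the second $\om$-derivatives of $\Lambda_\xi^{-1}$ have norm $O(|\xi|^2)$. This proves the last claim.

\textit{Step 3: The limit $\ka\to0$, $\om\to\om_\infty$.} From $u=Rf+\ka RKu$ we get
\[
(u,f)=(Rf,f)+\big(\ka^{1/2}u,\,K(\ka^{1/2}\bar Rf)\big).
\]
The functions $\ka^{1/2}\bar Rf$ are bounded in $L^2$ and tend to zero almost everywhere, hence weakly. As $K$ is compact and $\ka^{1/2}u$ is bounded, the last term tends to zero.

Write $w=w_\parallel\e+w_\perp$ with $\e=\xi/|\xi|$, and substitute $w_\parallel=\ka y-\e\cdot\om$. Then
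\[
\re(Rf,f)=\int_{\R^2}\int_\R\frac{\nu f^2}{|\xi|^2y^2+\nu^2}\,dy\,dw_\perp\longrightarrow\frac\pi{|\xi|}\int_{\R^2}f^2\big|_{w_\parallel=-\e\cdot\om_\infty}dw_\perp=\sqrt{\frac\pi2}\,\frac{e^{-(\e\cdot\om_\infty)^2/2}}{|\xi|}.
\]
The integrand is dominated by $Ce^{-|w_\perp|^2/4}(1+y^2)^{-1}$. The limit is positive and continuous in $\om_\infty$, and it gives \eqref{Theta0}.
\end{proof}

\section{Local existence and non-negativity}\label{sec:loc}

From now on $k\ge k_0$. The energy estimates below concern linear transport equations whose fields are smooth in $(x,w)$ and grow at most linearly. They are justified by approximating data and sources by smooth compactly supported functions.

\begin{prop}\label{local}
For sufficiently small $\theta$ there is $\delta_1>0$ with the following property. Let $F(t_1)\ge0$ have mass one and temperature $T_1\ge\frac12$, and suppose $\|g(t_1)\|_X\le\delta_1/4$. Then \eqref{main} has a non-negative solution with the regularity \eqref{class} on an interval starting at $t_1$. The length of this interval is bounded below in terms of $\la$ and an upper bound for $T_1$. Any solution with the same regularity and data agrees with it near $t_1$.
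\end{prop}

\begin{proof}
Make the change of variables of Section \ref{sec:ref} with $V,T$ frozen at their values at $t_1$. Then $\ep,\ka,\om$ are constants, and the rescaled distribution $G=\mu+h$ must solve
\begin{equation}\label{frozen}
\pa_\tau h+(w+\om)\cdot\na_xh+\ep E\cdot\na_wh+\ka\nu h=\ka f,
\end{equation}
with $f=f[h]:=\mathcal Kh+Q(h,h)+\zeta E\cdot w\mu$ and $h(0)=g(t_1)$. In this proof $C'$ may also depend on $\theta$, $\la$ and the upper bound for $T_1$.

For given $f\in L^2(0,\tau_1;Y')$, solve \eqref{frozen} along characteristics. The commutators with $\pa^\alpha_\beta$ are bounded by $C'\|h\|_X$, so
\[
\frac d{d\tau}\|h\|_X^2+\ka\nu_0\|h\|_Y^2\le\frac\ka{\nu_0}\|f\|_{Y'}^2+C'\|h\|_X^2 .
\]
Let $N(h)$ be the larger of $\sup_{[0,\tau_1]}\|h\|_X$ and $(\ka\nu_0)^{1/2}\|h\|_{L^2(0,\tau_1;Y)}$. Then
\[
N(h)\le e^{C'\tau_1}\Big(\|h(0)\|_X+(\ka/\nu_0)^{1/2}\|f\|_{L^2(0,\tau_1;Y')}\Big).
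\]
For small $\theta$, \eqref{gain} and Lemma \ref{comm} give $\|\mathcal Kh\|_{Y'}\le\frac{\nu_0}3\|h\|_Y+C\|h\|_X$. If $N(h),N(\tilde h)\le\delta_1$, then by \eqref{bilX}
\[
(\ka/\nu_0)^{1/2}\|f[h]-f[\tilde h]\|_{L^2(0,\tau_1;Y')}\le\big(\tfrac13+C\delta_1+C'\sqrt{\tau_1}\big)N(h-\tilde h).
\]
The same norm of $f[0]$ is at most $C'\sqrt{\tau_1}$. Choose $C\delta_1\le\frac16$, and then $\tau_1$ small. The solution map is a contraction of the ball $N\le\delta_1$ in $C([0,\tau_1];X)\cap L^2(0,\tau_1;Y)$. Any other solution lies in the corresponding ball on a shorter interval, which gives uniqueness.

Let $G_\pm=\max\{\pm G,0\}$. We have $G_-\le|h|$ and
\[
-Q^+(G,G)\le2Q^+(G_+,G_-)\le2Q^+(\mu+|h|,G_-).
\]
Multiply the equation for $G$ by $-\lr w^{2k}G_-$, and use $\nu[G]=\nu+\nu[h]$, \eqref{bil} and \eqref{gain}:
\[
\frac12\frac d{d\tau}\|G_-\|_k^2+\ka\Big(\frac34\nu_0-C\delta_1\Big)\|G_-\|_{k_+}^2\le C'(1+\|h\|_Y)\|G_-\|_k\|G_-\|_{k_+}.
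\]
Decrease $\delta_1$ so that $C\delta_1\le\nu_0/4$. Since $\|h\|_Y^2$ is integrable and $G_-(0)=0$, Young's and Gronwall's inequalities give $G_-=0$.
\end{proof}

\section{Coupled system}\label{sec:coupled}

In this section and the next, $F\geq0$ is a solution on $[0,t_*]$ whose data satisfy \eqref{small}. We assume that on this interval
\begin{equation}\label{apriori}
T\ge\tfrac12T_0,\qquad |\om|\le2\varrho,\qquad \|g\|_X\le\delta_0 .
\end{equation}
The small constants are chosen in the following order: first $\theta$, then $\delta_0\le\delta_1/4$, and finally $\ep_1,\ep_2$. No constant depends on $t_*$, $\la$ or $T_0$. By \eqref{param}, \eqref{ode} and \eqref{apriori},
\begin{equation}\label{slow}
\ka\le2,\quad \ep\lesssim\zeta\lesssim\eta\le2\ep_1,\quad |m|+|n|\lesssim\|g\|_k,\quad \frac{|\pa_\tau\ep|}\ep+\frac{|\pa_\tau\ka|}\ka+|\pa_\tau\om|\lesssim\ep,\quad \Big|\frac{d\log T}{d\fs}\Big|\lesssim\ep_1 .
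\end{equation}
The last bound has a useful consequence. Let $q$ be a positive constant times a fixed power of $T$. Then $q(\fs')\le q(\fs)e^{C\ep_1|\fs-\fs'|}$. Hence, for any of the finitely many rates $c$ below and for small $\ep_1$,
\begin{equation}\label{conv}
\int_0^\fs e^{-c(\fs-\fs')}q(\fs')\,d\fs'\lesssim q(\fs),\qquad \int_0^\fs e^{-c\fs'}q(\fs')\,d\fs'\lesssim q(0).
\end{equation}

Since $\dv_wU=-n$, the operator $\cU=U\cdot\na_w-\frac n2$ is skew-symmetric in $L^2$, and
\[
\dv_w(U\sm\,u)=\sm\,\cU u-\tfrac12(n+U\cdot w)\sm\,u .
\]
We split $g=g_1+\sm\,g_2$, where $g_1(0)=g(0)$, $g_2(0)=0$ and
\begin{align}
\pa_\tau g_1+(w+\om)\cdot\na_xg_1+\ep\dv_w(Ug_1)&=\ka(L-\chi)g_1+\ka Q(g,g)+\ep W,\label{g1}\\
\pa_\tau g_2+(w+\om)\cdot\na_xg_2+\ep\,\cU g_2&=\ka\cL g_2+\ka\chi\mu^{-1/2}g_1+\ep S,\label{g2}
\end{align}
with
\[
W=\tfrac12(n+U\cdot w)\sm\,g_2-\big(m\cdot w+\tfrac n3(|w|^2-3)\big)\mu .
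\]
To construct this splitting, substitute $g_1=g-\sm g_2$ in \eqref{g2}. This gives a linear damped transport equation for $g_2$, perturbed by the operator $\ka(K-\chi)$, which is bounded on $H^3$ by \eqref{Kbound}. Its source $\ka\chi\mu^{-1/2}g+\ep S$ is continuous in $H^3$. Duhamel's formula gives $g_2\in C([0,t_*];H^3)$. Subtracting from \eqref{eqg}, we see that $g_1$ solves \eqref{g1}.

\subsection{A linear estimate}
\begin{lem}\label{hypo}
There is a quadratic form $\cN$, depending on $\ka$, with $\frac12\|u\|_0^2\le\cN(u)\le2\|u\|_0^2$ and the following property. If $\ep_1$ is small and
\[
\pa_\tau u+(w+\om)\cdot\na_xu+\ep\,\cU u=\ka\cL u+f,
\]
then, with constants independent of $\theta$,
\[
\frac d{d\fs}\cN(u)+c\|u\|_0^2\lesssim|\mathbf Pu_{\rm av}|_0^2+\ka^{-2}\|f\|_0^2 .
\]
\end{lem}

\begin{proof}
Let $J$ act as $|\xi|^{-1}J_{\xi/|\xi|}$ on the Fourier mode $\xi\ne0$, and as zero on the mode $0$. Because of the form of its range, $J$, $\cL J$ and $\cU J$ are bounded on $L^2$. By \eqref{gap},
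\[
\frac d{d\tau}\|u\|_0^2+c\ka\|u^\perp\|_0^2\le2\|f\|_0\|u\|_0 .
\]
The term $\om\cdot\na_x$ does not contribute to the derivative of $(Ju,u)$. Lemma \ref{kaw} therefore gives
\[
\frac d{d\tau}(Ju,u)+c\big(\|\mathbf Pu\|_0^2-|\mathbf Pu_{\rm av}|_0^2\big)\lesssim\|u^\perp\|_0^2+\big(\ka\|u^\perp\|_0+\ep\|u\|_0+\|f\|_0\big)\|u\|_0 .
\]
Set $\cN(u)=\|u\|_0^2+c_0\ka(Ju,u)$ with a small constant $c_0$. The derivative of $\ka$ contributes $O(c_0\ka\ep\|u\|_0^2)$. Add the two estimates, use Young's inequality and the smallness of $\ep$, and divide by $\ka$.
\end{proof}

\subsection{Evolution of $g_1$ and $g_2$}
\begin{prop}\label{energy}
Under \eqref{apriori},
\[
\|g_1\|_X\lesssim\delta e^{-c\fs}+\zeta^2,\qquad \|g_2\|_{X_0}+\|g\|_X\lesssim\delta e^{-c\fs}+\zeta .
\]
\end{prop}

\begin{proof}
\textit{Step 1: The Gaussian part.} Apply Lemma \ref{hypo} to $u=\pa^\alpha_\beta g_2$. The time derivative of the factor $(\theta\ka)^{|\beta|}$ produces a term $O(\ep)u$. By Lemma \ref{comm} and the compact support of $\chi$, the source satisfies
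\[
\ka^{-1}\|f\|_0\lesssim(\theta+\eta/\theta)\|g_2\|_{X_0}+\|g_1\|_X+\zeta .
\]
If $\alpha\ne0$, then $u_{\rm av}=0$. If $\beta\ne0$, integration by parts in $w$ gives $|\mathbf Pu_{\rm av}|_0\lesssim\theta\|g_2\|_0$. If $\alpha=\beta=0$, then \eqref{constraint} gives $|\mathbf Pu_{\rm av}|_0\lesssim\|g_1\|_k$.

Put $\cE_2=\sum_{\alpha,\beta}\cN(\pa^\alpha_\beta g_2)$. For small $\theta$ and $\ep_1\le\theta^2$, summation gives
\begin{equation}\label{E2}
\frac{d\cE_2}{d\fs}+c\,\cE_2\lesssim\|g_1\|_X^2+\zeta^2 .
\end{equation}

\textit{Step 2: The polynomial part.} Apply $\pa^\alpha_\beta$ to \eqref{g1} and test with $\lr w^{2k}\pa^\alpha_\beta g_1$. Since $|U|\lesssim\lr w$, we have $|(\dv_w(Uh),\lr w^{2k}h)|\lesssim\|h\|_k^2$. The Gaussian factors give $\|W\|_X\lesssim\|g_1\|_X+\|g_2\|_{X_0}$. By \eqref{diss}, \eqref{bilX} and Lemma \ref{comm},
\[
\frac d{d\fs}\|g_1\|_X^2+\nu_0\|g_1\|_Y^2\lesssim(\theta+\eta/\theta)\|g_1\|_Y^2+\Big(\|g\|_X\|g\|_Y+\zeta\big(\|g_1\|_X+\|g_2\|_{X_0}\big)\Big)\|g_1\|_Y .
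\]
Also $\|g\|_Y\le\|g_1\|_Y+C\|g_2\|_{X_0}$. We now fix $\theta$ small enough for this estimate, for Step 1 and for Proposition \ref{local}. For small $\delta_0$ we obtain
\begin{equation}\label{E1}
\frac d{d\fs}\|g_1\|_X^2+c\|g_1\|_X^2\lesssim\big(\|g\|_X^2+\zeta^2\big)\big(\|g_1\|_X^2+\cE_2\big).
\end{equation}

\textit{Step 3: Combination.} Let $\cE=\|g_1\|_X^2+c_1\cE_2$, with $c_1$ so small that the term $\|g_1\|_X^2$ in \eqref{E2} is absorbed. For small $\delta_0$ and $\ep_1$, the right-hand side of \eqref{E1} is absorbed as well. Thus $d\cE/d\fs+c\,\cE\lesssim\zeta^2$. Since $\cE(0)\lesssim\delta^2$, \eqref{conv} gives
\[
\|g\|_X^2\lesssim\cE\lesssim\delta^2e^{-c\fs}+\zeta^2 .
\]
The right-hand side of \eqref{E1} is therefore $O(\delta^2e^{-c\fs}+\zeta^4)$. A second use of \eqref{conv}, with a smaller $c$, gives the bound on $g_1$.
\end{proof}

\subsection{Comparison with the stationary response}
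We collect the transient terms in
\[
z=(\delta+\zeta_0)e^{-c\fs}\le1,
\]
with $c>0$ sufficiently small. Since $\zeta^2=\ep\eta$, Proposition \ref{energy} gives
\begin{equation}\label{g1small}
\|g_1\|_k\lesssim z+\ep\eta .
\end{equation}

\begin{prop}\label{response}
Under \eqref{apriori}, with $\varphi=\varphi_{\ka(\tau),\om(\tau)}$,
\[
\|g_2-\ep\varphi\|_0\lesssim z+\ep\eta\,\ka^{-1/2},\qquad \|g_2\|_0+\|g\|_k\lesssim z+\ep\,\ka^{-1/2}.
\]
\end{prop}

\begin{proof}
The function $u=g_2-\ep\varphi$ solves the equation of Lemma \ref{hypo} with
\[
f=\ka\chi\mu^{-1/2}g_1-\ep^2\,\cU\varphi-\pa_\tau(\ep\varphi).
\]
By \eqref{phibound} and \eqref{slow}, $\ka^{-1}\|f\|_0\lesssim\|g_1\|_k+\ep^2\ka^{-5/2}$, and $\ep^2\ka^{-5/2}=\ep\eta\ka^{-1/2}$. Since $\varphi_{\rm av}=0$, we again have $|\mathbf Pu_{\rm av}|_0\lesssim\|g_1\|_k$. Initially $\|u\|_0\lesssim\ep_0\ka_0^{-1/2}\le\zeta_0$. Lemma \ref{hypo}, Proposition \ref{energy} and \eqref{conv} give the first estimate. The second follows from the first, \eqref{phibound} and \eqref{g1small}.
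\end{proof}

\section{Sharp growth estimates for $V$ and $T$}\label{sec:growth}

Proposition \ref{response} determines $n$ up to an error $\ep\eta\ka^{-1/2}$. This need not be small compared with the main term $\ep\Theta$. The next lemma removes the factor $\ka^{-1/2}$ at the price of a total derivative.

\begin{lem}\label{dual}
Under \eqref{apriori} there are absolutely continuous functions $Z(\tau)\in\R$ and $\tilde Z(\tau)\in\R^3$ such that
\begin{gather}
n=\ep\,\Theta(\ka,\om)-\frac{dZ}{d\tau}+O(z+\ep\eta),\qquad m=-\frac{d\tilde Z}{d\tau}+O(z+\ep\eta),\label{mn}\\
\ep\big(|Z|+|\tilde Z|\big)\lesssim\zeta,\qquad \ep|n|\big(|Z|+|\tilde Z|\big)\lesssim z+\ep\eta .\label{Zbound}
\end{gather}
\end{lem}

\begin{proof}
Let $\Sigma$ be $S$ or one of the functions $E_j\sm$. Each of them has zero $x$-average. Let $\psi$ be the solution with $\psi_{\rm av}=0$ of
\[
-(w+\om)\cdot\na_x\psi-\ka\cL\psi=\Sigma .
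\]
Lemma \ref{resolvent}, applied to $\Lambda_{-\xi}$, shows that $\psi$ satisfies the bounds \eqref{phibound}. By duality $(S,\psi)=(\varphi,\Sigma)$. Testing \eqref{g2} with $\psi$, we find
\[
\frac d{d\tau}(g_2,\psi)+(g_2,\Sigma)-\ep(\varphi,\Sigma)=(g_2,\ep\,\cU\psi+\pa_\tau\psi)+\ka(\chi\mu^{-1/2}g_1,\psi).
\]
By \eqref{slow}, \eqref{g1small} and Proposition \ref{response}, the right-hand side is at most a constant times
\[
\ep\ka^{-3/2}\big(z+\ep\ka^{-1/2}\big)+\ka^{1/2}(z+\ep\eta)\lesssim z+\ep\eta .
\]
By \eqref{g1small}, $n=(g_2,S)+O(z+\ep\eta)$ and $m_j=(g_2,E_j\sm)+O(z+\ep\eta)$. By Lemma \ref{Theta}, $(\varphi,E_j\sm)=0$. This proves \eqref{mn}, where $Z$ and $\tilde Z_j$ are the corresponding quantities $(g_2,\psi)$.

Proposition \ref{response} also gives
\[
|Z|+|\tilde Z|\lesssim\ka^{-1/2}(z+\ep\ka^{-1/2}),\qquad |n|\lesssim z+\ep\ka^{-1/2}.
\]
These imply \eqref{Zbound}, because $z\le1$, $\ep\ka^{-1/2}\lesssim\zeta\lesssim1$ and $\ep^2\ka^{-3/2}\lesssim\eta$.
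\end{proof}

\begin{prop}\label{growth}
Under \eqref{apriori}, for $0\le t\le t_*$,
\begin{align}
\Big|T^{3/2}-T_0^{3/2}-\la^2\int_0^t\Theta(\ka,\om)\,dt'\Big|&\lesssim\la^2\int_0^t\eta\,dt'+\zeta T^{3/2}+\zeta_0T_0^{3/2},\label{Tlaw}\\
|V-V_0|&\lesssim\la^2\int_0^t\frac\eta T\,dt'+\zeta T^{1/2}+\zeta_0T_0^{1/2}.\label{Vlaw}
\end{align}
\end{prop}

\begin{proof}
By \eqref{ode}, $\pa_\tau T^{3/2}=\la T^{1/2}n$ and $\pa_\tau V=\la T^{-1/2}m$. Moreover $|\pa_\tau T^{\pm1/2}|\le\ep|n|T^{\pm1/2}$. Lemma \ref{dual} therefore gives
\begin{align*}
\frac d{d\tau}\big(T^{3/2}+\la T^{1/2}Z\big)&=\la T^{1/2}\big(\ep\Theta+O(\ep\eta+z)\big),\\
\frac d{d\tau}\big(V+\la T^{-1/2}\tilde Z\big)&=\la T^{-1/2}\,O(\ep\eta+z).
\end{align*}
We integrate these identities. For the terms containing $\ep$ we use
\[
\la T^{1/2}\ep\,d\tau=\la^2dt,\qquad \la T^{-1/2}\ep\,d\tau=\la^2T^{-1}dt .
\]
For the transient terms we use $\la T^{\pm1/2}z\,d\tau=\zeta T^{1\pm1/2}z\,d\fs$. By \eqref{conv} their integrals are $O(\zeta_0T_0^{1\pm1/2})$. Since $\la=\ep T$, the first bound in \eqref{Zbound} shows that the boundary terms are $O(\zeta T^{1\pm1/2})$ at each endpoint.
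\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
\textit{Step 1: Global existence.} For small $\ep_2$, Proposition \ref{local} gives a local solution, and \eqref{apriori} holds strictly at $t=0$. Consider any interval $[0,t_*]$ on which \eqref{apriori} holds.

By Lemma \ref{Theta}, $\Theta$ lies between two positive constants on the compact set $[0,2]\times\{|\om|\le2\varrho\}$. Since $\zeta,\eta\lesssim\ep_1$, the right-hand side of \eqref{Tlaw} can be absorbed when $\ep_1$ is small. This gives \eqref{twosided} and $T\ge\frac34T_0$. From \eqref{twosided},
\begin{equation}\label{intT}
\la^2\int_0^t\frac{dt'}T\lesssim(T_0^{3/2}+\la^2t)^{1/3}\lesssim\sqrt{T(t)} .
\end{equation}
So \eqref{Vlaw} gives $|\om|\le(4/3)^{1/2}\varrho+C\ep_1\le\frac32\varrho$. Proposition \ref{energy} gives $\|g\|_X\le C(\ep_1+\ep_2)\le\delta_0/2$. All three conditions in \eqref{apriori} are thus strictly improved.

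The temperature is bounded on bounded time intervals by \eqref{twosided}, so Proposition \ref{local} applies there with a uniform existence time. By continuity the solution is global, non-negative and unique, and \eqref{apriori} holds for all $t$. Since $\fs\ge t/2$, Proposition \ref{energy} yields \eqref{decay}.

\textit{Step 2: The limit.} By \eqref{twosided}, $T\to\infty$ and $\zeta\to0$. If $\ga>0$, then also $\eta\to0$, and \eqref{Vlaw} and \eqref{intT} give $\om\to0$. Moreover $\ka\to0$ if $\ga<1$, while $\ka\equiv1$ if $\ga=1$. By Lemma \ref{Theta}, $\Theta(\ka,\om)$ tends to $\Theta(0,0)$ in the first case and to $\Theta(1,0)$ in the second. These are the stated values of $\Theta_*$, with $\varphi_*=\varphi_{1,0}$. Dividing \eqref{Tlaw} by $\la^2t$ proves \eqref{law}.

If $\ga=0$, then $\eta\equiv\la$, and the same argument gives $\limsup|\om|\lesssim\la$. The claim follows from \eqref{Theta0} and \eqref{Tlaw}.

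\textit{Step 3: The case $\ga=1$.} In this step constants may depend on $\la$ and the data. We have $\ep=\zeta=\eta=O(t^{-2/3})$. Hence $\eta/T$ is integrable, and $V$ is bounded by \eqref{Vlaw}. Thus $\om=O(t^{-1/3})$, and Lemma \ref{Theta} gives $\Theta(1,\om)=\Theta_*+O(t^{-2/3})$. Now \eqref{Tlaw} yields $T^{3/2}=\la^2\Theta_*t+O(t^{1/3})$. Finally, \eqref{g1small}, Proposition \ref{response} and \eqref{phibound} give
\[
\|Tg-\la\sm\,\varphi_*\|_k\lesssim T(z+\ep^2)+|\om|=O(t^{-1/3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that the integral in (i) or (ii) stays bounded along a sequence $t_j\to\infty$. Then each interval $[t_j,t_j+1]$ contains a time at which $T\le C$. Gibbs' inequality $\mathcal H(F)\ge-\frac32\log(2\pi eT)$ bounds the entropy from below at these times. The entropy inequality then gives $\int_0^\infty\mathcal D(F)\,dt<\infty$, and so $\int_{t_j}^{t_j+1}\mathcal D(F)\,dt\to0$.

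In case (i), apply Proposition \ref{rigid} to $F_j(t)=F(t_j+t)$. It shows that $E-E_{\rm av}$ is a gradient, so $E_{\rm av}\ne0$ by hypothesis. It also shows that $E\cdot E_{\rm av}\equiv|E_{\rm av}|^2$. The momentum balance then gives $E_{\rm av}\cdot V'=\la|E_{\rm av}|^2$. Hence $|V|\to\infty$, which is a contradiction.

In case (ii), put $u_j=(V(t_j)\cdot\e)\e$ and $F_j(t,x,v)=F(t_j+t,x+tu_j,v+u_j)$. Since $E$ is invariant under translations along $\e$, these functions solve the same equation. Since $V'$ is bounded and parallel to $\e$, $V-u_j$ is bounded on $[t_j,t_j+1]$, uniformly in $j$. Therefore $\iint|v|^2F_j=3T+|V-u_j|^2$ is bounded in $L^1(0,1)$. Proposition \ref{rigid} gives $\operatorname{curl}E=\na f\times\e=0$. Together with $\e\cdot\na f=0$, this makes $f$ constant, which is again a contradiction.

If both identities in \eqref{balance} hold, then $V$ and $\sqrt T$ are uniformly Lipschitz in time. The limits of the averages then imply the pointwise limits.
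\end{proof}

\section{Appendix: limits with vanishing entropy production}

We use three classical facts.
\begin{enumerate}
\item[(a)] Velocity averaging \cite{DLM}, \cite[Chapter 1]{BGP}. Let $u_j$ be bounded in $L^\infty$, and let $(\pa_t+v\cdot\na_x)u_j=f_j+\dv_vh_j$ with $f_j,h_j$ bounded in $L^1_{\rm loc}$. Then $\int u_j\phi\,dv$ is relatively compact in $L^1_{\rm loc}$ for every $\phi\in C_c^\infty(\R^3)$.
\item[(b)] If $f\ge0$, $\lr v^2f\in L^1(\R^3)$ and $f'f_*'=ff_*$ almost everywhere, then $f$ is zero or a Maxwellian \cite{BGP,CIP}.
\item[(c)] The Remez inequality. If a quadratic polynomial is bounded by $M$ on a subset of $\{|v|\le r\}$ of measure at least $a>0$, then its coefficients are bounded by $C(r,a)M$.
\end{enumerate}

\begin{prop}\label{rigid}
Let $E\in C^\infty(\T^3;\R^3)$. Let $F_j\ge0$ have mass one and satisfy property (1) of Definition \ref{renorm} on $(0,1)$. Assume that
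\[
\sup_{[0,1]}\mathcal H(F_j)\le C,\qquad \int_0^1\!\!\iint|v|^2F_j\le C,\qquad \int_0^1\mathcal D(F_j)\,dt\to0 .
\]
Then $E-E_{\rm av}$ is a gradient, and $E\cdot E_{\rm av}\equiv|E_{\rm av}|^2$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $\la$ and on the assumed bounds. After extraction, $h_j=\sqrt{F_j}$ converges weakly in $L^2((0,1)\times\T^3\times\R^3)$ to some $h\ge0$.

The bounds on entropy and energy control $\int_0^1\!\iint F_j\log^+F_j$. For a large fixed $r$, at least half of the mass of $F_j$ on $(0,1)\times\T^3\times\R^3$ therefore lies in $\{|v|\le r,\ F_j\le r\}$. Thus $\int_0^1\!\iint_{|v|\le r}h_j\ge\frac12r^{-1/2}$, and $h\ne0$.

\textit{Step 1: The limit solves $\cT h=0$.} Put $q_j=|h_j'h_{j*}'-h_jh_{j*}|$. The inequality $4(\sqrt X-\sqrt Y)^2\le(X-Y)\log(X/Y)$ shows that $\int Bq_j^2\to0$, where the integral is over all variables.

Choose $\Gamma_l$ with $\Gamma_l'\in C_c((0,\infty))$ and $|\Gamma_l(y)-\sqrt y|\le(1+y)/l$, by smoothing a two-sided truncation of $\sqrt y$. Since $|F_j'F'_{j*}-F_jF_{j*}|\le q_j^2+2q_jh_jh_{j*}$,
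\[
|\cT\Gamma_l(F_j)|\le C_l\iint B\,(q_j^2+q_jh_{j*})\,dv_*d\sigma .
\]
By the Cauchy--Schwarz inequality and the energy bound, the right-hand side tends to zero in $L^1_{\rm loc}$ for fixed $l$. Also $\Gamma_l(F_j)-h_j=O(1/l)$ in $L^1_{\rm loc}$, uniformly in $j$. Hence $\cT h=0$. Applying (a) to $\Gamma_l(F_j)$, we also obtain $\int h_j\phi\,dv\to\int h\phi\,dv$ in $L^1_{\rm loc}$ for all $\phi\in C_c^\infty(\R^3)$.

\textit{Step 2: The limit is a local Maxwellian.} Extract again, so that two properties hold for almost every $(t,x)$. First, these averages converge for a countable family of $\phi$ that is dense in $L^2(\R^3)$. Second, $\int Bq_j^2\,d\sigma\,dv_*\,dv\to0$. By Fatou's lemma we also have $\liminf_j\int\lr v^2F_j\,dv<\infty$ for almost every $(t,x)$.

At such a point, $h_j\rightharpoonup h$ in $L^2(\R^3)$ along a subsequence, and $\lr vh\in L^2(\R^3)$. Then $h_jh_{j*}\rightharpoonup hh_*$ in $L^2(\R^6)$. The substitution $(v,v_*)\mapsto(v',v_*')$ is a bounded operator from $L^2(\R^6)$ to $L^2(\R^6\times\mathbb S^2)$. Weak lower semicontinuity therefore gives $h'h_*'=hh_*$. By (b), $h(t,x,\cdot)$ is zero or a Gaussian.

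The function $h$ is constant along the characteristics of $\cT$, and so is $\mathbf 1_{\{h>0\}}$. The latter does not depend on $v$, so it is annihilated by $\pa_t+v\cdot\na_x$ for every $v$, and it is constant. Since $h\ne0$, we conclude that almost everywhere
\[
\log h=p_0(t,x)+p(t,x)\cdot v+p_4(t,x)|v|^2,\qquad p_4<0 .
\]

\textit{Step 3: The coefficients are bounded on a time interval.} Take the representative of $h$ that is transported by the flow. Choose $t_0\in(0,\frac12)$ at which the last formula holds for almost every $x$. Choose a set $A\subset[0,1]^3$ of positive measure on which the coefficients are bounded at time $t_0$.

Let $x\in[0,1]^3$ and $t-t_0\in(a,2a)$, with $a$ small and fixed. Let $\Phi(v)\in\R^3$ be the position at time $t_0$ of the lifted characteristic through $(t,x,v)$. Uniformly in $v$,
\[
\Phi(v)=x-(t-t_0)v+O(a^2),\qquad \na_v\Phi=-(t-t_0)\big(I+O(a^2)\big).
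\]
Hence $\Phi$ is a diffeomorphism of $\R^3$, and $\Phi^{-1}(A)$ lies in a fixed ball and has measure bounded below. On this set $|\log h(t,x,\cdot)|$ is bounded, because $h$ is transported and the velocity changes by $O(a)$. By (c), the coefficients are bounded on $(t_0+a,t_0+2a)\times\T^3$.

\textit{Step 4: Conclusion.} On this interval $\cT\log h=0$ in distributions. Comparing powers of $v$ gives
\[
\na p_4=0,\qquad 2\pa_tp_4\,I+\na p+(\na p)^{\mathsf T}=0,\qquad \pa_tp+\na p_0+2\la p_4E=0,\qquad \pa_tp_0+\la E\cdot p=0 .
\]
The first identity and the $x$-average of the second show that $p_4$ is a negative constant. The symmetric gradient of $p$ then vanishes, so $p=p(t)$ on the torus. The third identity splits into
\[
p'=-2\la p_4E_{\rm av},\qquad \na p_0=-2\la p_4(E-E_{\rm av}).
\]
Thus $E-E_{\rm av}$ is a gradient, and $\na\pa_tp_0=0$. The fourth identity now gives $\na(E\cdot p)=0$. Differentiating in time, we see that $E\cdot E_{\rm av}$ is constant. It therefore equals its mean $|E_{\rm av}|^2$.
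\end{proof}

\end{document}
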